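\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}{\mathfrak}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\Osh}{\mathscr{M}}
\newcommand{\Sat}{\mathscr{X}}
\newcommand{\Gpd}{\mathscr{G}}
\newcommand{\Fan}{\mathcal{F}}
\newcommand{\Cone}{\mathcal{C}}
\DeclareMathOperator{\Ad}{Ad}
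\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Satake groupoid of a closed subgroup]{The Satake groupoid of a closed subgroup of a real reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take the closure of a conjugacy class in the space of closed subgroups of a real reductive group. The cosets of the subgroups in this closure form a groupoid. For the class of maximal compact subgroups, Bradd, Higson and Yuncken identified it with the $b$-groupoid of a manifold with corners. We shall determine all the closed subgroups, algebraic or not, for which such an identification exists. An algebraic subgroup qualifies exactly when it is self-normalizing and real spherical, and its generic stabilizers on the minimal flag manifold are self-normalizing and pairwise non-conjugate. For every algebraic real spherical subgroup the coset groupoid acts on a manifold with corners, with a $b$-groupoid as transformation groupoid, but the closure itself may be singular.
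\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find the exact range of validity of the following result of Bradd, Higson and Yuncken \cite{BHY}.

\begin{theorem*}
Let $K$ be a maximal compact subgroup of a real reductive group $G$ with compact center. The closure of the conjugacy class of $K$ in the space of closed subgroups of $G$ is a manifold with corners. The groupoid of all cosets of all the subgroups in this closure is the $b$-groupoid of that manifold.
\end{theorem*}

The closure is the maximal Satake compactification of $G/K$ \cite{GJT}. The groupoid of cosets is a construction of Mohsen \cite{Mohsen}, and the $b$-groupoid is due to Monthubert \cite{Monthubert} and to Nistor, Weinstein and Xu \cite{NWX}. The proof in \cite{BHY} compares the two groupoids by means of Oshima's realization of $G/K$ \cite{Oshima}.

The closure and the groupoid of cosets make sense for every closed subgroup $H\subseteq G$. We shall call them the \emph{Satake compactification} $\Sat_H$ and the \emph{Satake groupoid} $\Gpd_H$, and we shall decide when $\Gpd_H$ is a $b$-groupoid.

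Throughout, $G$ is an open subgroup of the real points of a connected reductive algebraic group, and $P=MAN$ is a minimal parabolic subgroup. We write $\wh H$ for the intersection of $G$ with the Zariski closure of $H$, and we call $H$ \emph{algebraic} if it is open in $\wh H$. A subgroup is \emph{real spherical} if $P$ has an open orbit on its coset space. An algebraic real spherical subgroup has an \emph{adapted parabolic subgroup} $Q=M_QA_QU\supseteq P$, namely the stabilizer of the open orbit of $P$ after complexification.

\begin{thmA}
Let $H$ be any closed subgroup of $G$. The topological groupoid $\Gpd_H$ is isomorphic to a $b$-groupoid of a compact manifold with corners if and only if the following four conditions hold.
\begin{enumerate}[\rm (i)]
\item $H$ is its own normalizer in $G$.
\item $\wh H$ is real spherical, and $H$ is cocompact in $\wh H$ and contains its unipotent radical.
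\item The adapted parabolic subgroup $Q$ of $\wh H$ has an open orbit on $G/H$.
\item If $z_1,\dots,z_r$ represent the open $Q$-orbits, then the images $\Lambda_1,\dots,\Lambda_r$ of the stabilizers $Q_{z_i}$ in $M_Q=Q/A_QU$ are self-normalizing and pairwise non-conjugate in $M_Q$.
\end{enumerate}
In that case $\Sat_H$ is a smooth $G$-manifold with corners, and $\Gpd_H$ is a $b$-groupoid of $\Sat_H$.
\end{thmA}

For algebraic subgroups the criterion only involves subgroups of the compact group $M$, and a weaker form of the identification holds for all real spherical subgroups. Call an action on a manifold with corners \emph{$b$-transitive} if its vector fields span the $b$-tangent bundle.

\begin{thmB}
Let $H$ be an algebraic subgroup of $G$.
\begin{enumerate}[\rm (a)]
\item $H$ is real spherical if and only if $G/H$ is the interior of a compact manifold with corners $\Osh$ on which $G$ acts $b$-transitively. In that case $\Gpd_H$ acts on $\Osh$, and the transformation groupoid $\Gpd_H\ltimes\Osh$ is a $b$-groupoid of $\Osh$.
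\item $\Gpd_H$ is a $b$-groupoid if and only if $H$ is self-normalizing and real spherical, and the groups $M_i=M\cap P_{z_i}N$ are self-normalizing and pairwise non-conjugate in $M$. Here the points $z_i$ represent the open $P$-orbits in $G/H$.
\end{enumerate}
\end{thmB}

For $H=K$ there is one orbit, $M_1=M$, and $K$ is self-normalizing exactly when the center is compact. This is the case treated in \cite{BHY}. (Nonlinear groups are allowed there, but with compact center one may replace $G$ by $\Ad(G)$ without changing the groupoid.) In Section~\ref{sec-examples} we shall see that the criterion is met by some subgroups whose complexifications are not spherical, and by some non-cocompact subgroups with infinitely many components. We shall also find a self-normalizing real spherical subgroup for which $\Sat_H$ is locally the product of a vector space with a cone on a union of $2$-tori.

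The complex counterpart of $b$-transitivity is the log homogeneity of Bien and Brion \cite{BienBrion,Brion}, which is likewise tied to sphericity. Losev \cite{Losev} proved that the closure of the conjugacy class of a self-normalizing complex spherical subalgebra is smooth; our last example shows that nothing of the kind holds for real spherical subgroups. Over $\R$, the limits of conjugates of symmetric subgroups were classified by Cooper, Danciger and Wienhard \cite{CDW}. Our main input is the local structure theorem of Knop, Kr\"otz and Schlichtkrull \cite{KKS}, together with the toroidal embeddings of Knop and Kr\"otz \cite{KK}. The groups that we attach to boundary points are, in the algebraic case, essentially the boundary degenerations of \cite{DKKS}, where they are also defined by the action on a normal space.

Section~\ref{sec-groupoids} shows that a $b$-transitive action always leads to an action of the Satake groupoid. Sections~\ref{sec-algebraic} and~\ref{sec-closed} construct such actions, first for algebraic subgroups and then under conditions (i)--(iii). Section~\ref{sec-identification} compares the resulting manifold with $\Sat_H$ and proves that the conditions are necessary.

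\section{Coset groupoids and $b$-groupoids}\label{sec-groupoids}

\subsection{The Satake groupoid of a closed subgroup}
We give the set of nonempty closed subsets of $G$ the Fell topology. Thus $C_n\to C$ if every point of $C$ is a limit of points $c_n\in C_n$, and every cluster point of such a sequence lies in $C$. The closed subgroups form a compact metrizable subspace.

\begin{definition}
The space $\Sat_H$ is the closure of the set of conjugates of $H$. The groupoid $\Gpd_H$ is the space of all cosets $gS$, with $g\in G$ and $S\in\Sat_H$. The source of $gS$ is $S$, its target is $gSg^{-1}$, and composition is the setwise product.
\end{definition}

This is a locally compact Hausdorff groupoid \cite[Sec.\,2.2]{BHY}. Its orbits are the conjugacy classes. Its source fiber and its isotropy group at $S$ are $G/S$ and $N_G(S)/S$, with their usual topologies. If $S_n\to S$, then every limit point of the Lie algebras $\lie s_n$ is contained in $\lie s$. Therefore
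\begin{equation}\label{eq-lie-limit}
S_n\to S\ \text{ and }\ \dim S_n=\dim S\quad\Longrightarrow\quad \lie s_n\to\lie s .
\end{equation}

\subsection{The $b$-groupoids of a manifold with corners}
Let $\Osh$ be a compact manifold with corners. As usual, we assume that its boundary hypersurfaces are embedded, with defining functions $\rho_j$ ($j\in J$). Write $J(x)=\{j:\rho_j(x)=0\}$, and call the level sets of $x\mapsto J(x)$ the \emph{strata}. Following \cite{Monthubert}, put
\[
\Gamma(\Osh)=\bigl\{(y,\lambda,x)\in\Osh\times\R_+^J\times\Osh:\rho_j(y)=\lambda_j\rho_j(x)\ \ \forall j\in J\bigr\},
\]
with composition $(z,\mu,y)(y,\lambda,x)=(z,\mu\lambda,x)$. Near an arrow with source $x_0$ we may take as coordinates the point $x$, the numbers $\lambda_j$ for $j\in J(x_0)$, and the coordinates of $y$ along the stratum. So the source map is locally a projection, and its fibers are manifolds without boundary of dimension $\dim\Osh$.

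\begin{definition}
A \emph{$b$-groupoid} of $\Osh$ is an open subgroupoid of $\Gamma(\Osh)$ that contains all the units.
\end{definition}

A $b$-groupoid contains the source-connected component of $\Gamma(\Osh)$. So its isotropy group at $x$ is $\R_+^{J(x)}$, and each of its finitely many orbits is a union of components of one stratum. The various $b$-groupoids differ only in which components they join.

\subsection{$b$-transitive actions}
Let $G$ act smoothly on $\Osh$, preserving each hypersurface. Then $\rho_j(gx)=\lambda_j(g,x)\rho_j(x)$ for smooth positive functions $\lambda_j$, and
\[
\kappa\colon G\ltimes\Osh\longrightarrow\Gamma(\Osh),\qquad \kappa(g,x)=(gx,\lambda(g,x),x),
\]
is a morphism of groupoids.

\begin{definition}
The action is \emph{$b$-transitive} if, for every $x$, the map $g\mapsto\kappa(g,x)$ into the source fiber is a submersion at $e$. In that case we write $H_x=\{g\in G_x:\lambda(g,x)=1\}$.
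\end{definition}

Equivalently, the natural map from $\lie g$ to the $b$-tangent space at $x$ is onto for every $x$. Its kernel is $\lie h_x$, so these Lie algebras form a smooth vector bundle.

\begin{proposition}\label{prop-soft}
Suppose that $G$ acts $b$-transitively on $\Osh$, and that the interior of $\Osh$ is $G/H$.
\begin{enumerate}[\rm (a)]
\item The image of $\kappa$ is a $b$-groupoid. In particular there are finitely many $G$-orbits, and $G_x/H_x\cong\R^{J(x)}$.
\item The map $\Phi\colon x\mapsto H_x$ is a continuous equivariant surjection from $\Osh$ to $\Sat_H$.
\item The map $\kappa(g,x)\mapsto(gH_x,x)$ is an isomorphism of topological groupoids from the image of $\kappa$ to
\[
\Gpd_H\ltimes\Osh=\{(C,x)\in\Gpd_H\times\Osh:\operatorname{source}(C)=H_x\}.
\]
\end{enumerate}
In particular, if $\Phi$ is injective, then $\Gpd_H$ is a $b$-groupoid of $\Osh\cong\Sat_H$.
\end{proposition}

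\begin{proof}
Since $\kappa$ is a morphism, $g\mapsto\kappa(g,x)$ is a submersion at every $g$. By the implicit function theorem, with $x$ as a parameter, $\kappa$ has a continuous local section through every point of $G\times\Osh$. So $\kappa$ is open, which gives (a).

Restricting these sections to the units, we find that each $h\in H_x$ extends to a continuous local section $y\mapsto h(y)\in H_y$. The set $\{(g,x):g\in H_x\}$ is also closed, and so $\Phi$ is continuous. Its image is compact and contains the conjugates of $H$ as a dense subset. This proves (b).

The map in (c) is a bijective morphism, and it is continuous because $\kappa$ is open. If $(C_n,x_n)\to(gH_x,x)$, we may choose $g_n\in C_n$ converging to $g$, and then $\kappa(g_n,x_n)\to\kappa(g,x)$.
\end{proof}

\begin{remark}
There is also a closed manifold in the style of \cite{Oshima,BHY}, namely $\{(x,s)\in\Osh\times\R^J:s_j^2=\rho_j(x)\}$. The group acts on it by $g(x,s)=(gx,\lambda(g,x)^{1/2}s)$, preserving the normally crossing hypersurfaces $s_j=0$. We shall only need $\Osh$, which we shall call an \emph{Oshima space} for $H$.
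\end{remark}

\section{The Oshima space of an algebraic subgroup}\label{sec-algebraic}

\subsection{Background on real spherical spaces}
Underlined letters denote complex algebraic groups and varieties defined over $\R$. In this section $H$ is algebraic and real spherical. We write $Z=G/H$ and $\ul Z=\ul G/\ul H$, where $\ul H$ is the Zariski closure of $H$. The natural map $\pi\colon Z\to\ul Z(\R)$ is a finite covering of an open $G$-orbit. Let $\ul\Omega$ be the open $\ul P$-orbit in $\ul Z$, and let $\ul Q$ be its stabilizer.

We shall use the following results from \cite{KKS,KK}, in the form in which they are recalled in \cite[Secs.\,2 and 3]{DKKS}. For the description of $\ul Q$ as a stabilizer, see \cite[Sec.\,3]{KKSS}.

\begin{theorem}\label{thm-KK}
There are a Levi decomposition $\ul Q=\ul L\,\ul U$ and an $\ul L$-orbit $\ul Y\subseteq\ul\Omega$ with the following properties. We choose the Cartan involution $\theta$ and the group $A$ so that $MA\subseteq L=M_QA_Q$, and we denote by $L_n$ the product of the noncompact simple factors of $L$.
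\begin{enumerate}[\rm (a)]
\item The action map $\ul U\times\ul Y\to\ul\Omega$ is an isomorphism, and $L_n$ acts trivially on $\ul Y$. The split torus $\ul A$ acts on $\ul Y$ through a free action of a quotient torus $\ul T$. The set $\ul Y(\R)$ is a finite union of open $MA$-orbits, and $(\ul Y/\ul T)(\R)$ is compact.
\item The real Lie algebra $\lie t$ contains the \emph{compression cone} $\Cone$, which is defined by linearly independent rational linear inequalities. Any element of $\lie a_Q$ whose image lies in $\Cone\cap-\Cone$ normalizes the isotropy Lie algebra at every point of $\ul Y$.
\item Let $\Fan$ be a fan with support $\Cone$, and let $\ul T(\Fan)$ be its toric variety. There is a normal $\ul G$-variety $\ul Z(\Fan)\supseteq\ul Z$, with compact set of real points, that contains
\[
\ul W=\ul U\times\bigl(\ul Y\times_{\ul T}\ul T(\Fan)\bigr)
\]
as a $\ul Q$-stable open subset. Every $\ul G$-orbit meets $\ul W$ in exactly one $\ul Q$-orbit.
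\end{enumerate}
\end{theorem}

Let $A_H$ be the kernel of the action of $A_Q$ on $\ul Y$. It is connected, and $T=A_Q/A_H$ is the identity component of $\ul T(\R)$.

The set $\Omega=\pi^{-1}(\ul\Omega)$ is the union of the open $P$-orbits in $Z$, and $Y=\pi^{-1}(\ul Y)$ is a finite union of open $MA_Q$-orbits. If $m\in M$ and $a\in A_Q$, and if $ma$ fixes a point of $Y$, then $a\in A_H$ by the Jordan decomposition. Choose one $M$-orbit in each $MA_Q$-orbit, and let $F$ be their union. This is a compact manifold, stable under $M_Q=L_nM$. We obtain a diffeomorphism $\Omega\cong U\times F\times T$, in which $Q$ acts by
\begin{equation}\label{eq-action}
u'ma\cdot(u,f,t)=\bigl(u'(ma)u(ma)^{-1},\,mf,\,at\bigr)\qquad(u'\in U,\ m\in M_Q,\ a\in A_Q).
\end{equation}
For $y\in Y$ the Lie algebra $\lie h_y\cap\lie q=\lie l_n+\lie m_y+\lie a_H$ is $\theta$-stable, and hence reductive.

\subsection{Construction of the Oshima space}
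Fix a simplicial fan $\Fan$ with support $\Cone$. For a maximal cone of $\Fan$, let $\ord_j$ be the orders of vanishing along the toric divisors that belong to its rays. There are unique homomorphisms $t_j\colon T\to\R_+$ such that
\[
\chi=\prod\nolimits_j t_j^{\,\ord_j\chi}
\]
on $T$ for every algebraic character $\chi$. They identify the closure of $T$ in the corresponding real affine toric variety with $[0,\infty)^{\dim T}$. These octants make the closure $T(\Fan)$ of $T$ in $\ul T(\Fan)(\R)$ into a manifold with corners.

\begin{theorem}\label{thm-oshima-algebraic}
The space $Z$ is the interior of a compact manifold with corners $\Osh$ on which $G$ acts $b$-transitively. There is a $Q$-stable open subset
\[
W=U\times F\times T(\Fan)\subseteq\Osh,
\]
on which $Q$ acts by \eqref{eq-action}, such that $\{g\in G:gx\in W\}$ is dense in $G$ for every $x\in\Osh$. All this remains true if the coordinates $t_j$ are replaced by their $n$-th roots.
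\end{theorem}

\begin{proof}
We cut $\ul Z(\Fan)(\R)$ along its boundary, using Fox's completion \cite{Fox}. An \emph{end} over $p\in\ul Z(\Fan)(\R)$ is a rule $c$ that assigns to each open neighborhood $V$ of $p$ a component $c(V)$ of $\pi^{-1}(V)$, compatibly with inclusions. Let $\Osh$ be the set of all pairs $(p,c)$, with basic open sets $\{(p',c'):p'\in V,\ c'(V)=c(V)\}$. This is a Hausdorff space on which $G$ acts.

The natural map $W\to\ul W(\R)$ is proper, with finite fibers. The preimage of $\ul Z$ is the interior $\Omega$ of $W$. Each point of $W$ has a base of neighborhoods that meet $\Omega$ in connected sets. It follows that the part of $\Osh$ over $\ul W(\R)$ is $W$. For every $p$, the set $\{g\in\ul G:gp\in\ul W\}$ is Zariski-open and nonempty, so it meets $G$ in a dense set. Hence the translates $gW$ cover $\Osh$. The map $\Osh\to\ul Z(\Fan)(\R)$ is therefore proper, and $\Osh$ is compact.

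Next we construct the smooth structure. The complement of $\ul Z$ is a union of $\ul G$-stable prime divisors $D_j$, one for each ray of $\Fan$. Since $\Fan$ is simplicial, some multiple $n_jD_j$ is Cartier on $\ul W$, and hence everywhere. If $\varphi$ is a real local equation for $n_jD_j$, call $|\varphi|^{1/n_j}$ a \emph{local defining function}. Call a continuous map from a manifold with corners into $\Osh$ \emph{smooth} if it pulls back all locally defined real regular functions, and all local defining functions, to smooth functions.

The bundle $\ul Y\to\ul Y/\ul T$ is Zariski-locally trivial, because $\ul T$ is split. So on $W$ the regular functions are smooth, and each local defining function is $t_j$ times a positive smooth function. Conversely, $F\to(\ul Y/\ul T)(\R)$ is a local diffeomorphism, so these two kinds of functions include a coordinate system near each point of $W$. For maps into $W$, our notion of smoothness is therefore the usual one. The notion is $G$-invariant, so the charts $gW$ are compatible. The action map pulls back a local equation of $n_jD_j$ to a unit times a local equation, so the action is smooth. Global functions $\rho_j$ are obtained with a partition of unity.

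Finally, \eqref{eq-action} shows that $Q$ is already $b$-transitive on $W$, so $G$ is $b$-transitive on $\Osh$. The same proof applies to the $n$-th roots of the local defining functions.
\end{proof}

Let $\Lambda_f$ be the stabilizer of $f\in F$ in $M_Q$, and let $A_t$ be the stabilizer of $t\in T(\Fan)$ in $A_Q$. For $x=(u,f,t)\in W$, formula \eqref{eq-action} gives
\begin{equation}\label{eq-stabilizers}
\lie h_x+\lie q=\lie g,\qquad Q_x=u(\Lambda_fA_t)u^{-1},\qquad Q\cap H_x=u(\Lambda_fA_H)u^{-1}.
\end{equation}
If $\Cone$ contains no line, then its faces form a simplicial fan, the \emph{standard fan}. For this fan $T(\Fan)=[0,\infty)^\Sigma$, where $\Sigma$ is the set of rays of $\Cone$.

\section{The Oshima space of a closed subgroup}\label{sec-closed}

In this section $H$ is a closed subgroup for which $\wh H$ is real spherical. The symbols $Q$, $L$, $T$, $A_H$ and $\Cone$ refer to $\wh H$, and the other objects attached to $\wh H$ in Section~\ref{sec-algebraic} carry hats. We write $Z=G/H$, and we denote by $\Omega$, $Y$ and $F$ the preimages in $Z$ of $\wh\Omega$, $\wh Y$ and $\wh F$. We aim to prove the following.

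\begin{theorem}\label{thm-oshima-closed}
Suppose that $H$ satisfies conditions \textup{(i)--(iii)} of Theorem A. Then $Z$ is the interior of a compact manifold with corners $\Osh$ on which $G$ acts $b$-transitively. There is a $Q$-stable open subset
\[
W=U\times F\times[0,\infty)^\Sigma\subseteq\Osh,
\]
on which \eqref{eq-action} and \eqref{eq-stabilizers} hold, such that $\{g\in G:gx\in W\}$ is dense in $G$ for every $x\in\Osh$. The manifold $F$ is compact, and it is the disjoint union of the spaces $M_Q/\Lambda_i$.
\end{theorem}

\subsection{Two lemmas on the Zariski closure}
The Zariski closure $\ul H$ of $H$ normalizes $\lie h_\C$. So $D=\wh H/H^0$ is a Lie group, with Lie algebra $\lie d=\wh{\lie h}/\lie h$.

\begin{lemma}\label{lem-transverse}
Assume \textup{(iii)}. Then $\Omega$ is the union of the open $Q$-orbits in $Z$. For $y\in Y$ we have $\wh{\lie h}_y=\lie h_y+(\wh{\lie h}_y\cap\lie l)$. In particular, $\lie d$ is reductive.
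\end{lemma}

\begin{proof}
The condition $\Ad_g\lie h_\C+\lie q_\C=\lie g_\C$ depends only on the double coset $\ul Qg\ul H$. It can only hold on the open double coset, and by (iii) it does hold there. For $y\in Y$ we now intersect the identity $\lie h_y+\lie q=\lie g$ with $\wh{\lie h}_y$.
\end{proof}

\begin{lemma}\label{lem-edge}
Assume \textup{(i)} and \textup{(iii)}, and assume that $H$ contains the unipotent radical of $\wh H$. Then $A_H\subseteq H_y^0$ for every $y\in Y$, and $\Cone$ contains no line.
\end{lemma}

\begin{proof}
We may suppose that $H=H_y$. Let $X\in\lie a_Q$ have its image in $\Cone\cap-\Cone$. It suffices to show that $X\in\lie h$.

By Theorem~\ref{thm-KK}(b), the Zariski closure of $\exp\R X$ normalizes $\ul H^0$. Being connected, it acts on the reductive quotient of $\ul H^0$ by inner automorphisms. So it preserves every ideal of $\wh{\lie h}$ that contains the Lie algebra of the unipotent radical. Hence $[X,\lie h]\subseteq\lie h$. Since $X$ centralizes $\lie l$, Lemma~\ref{lem-transverse} gives $[X,\wh{\lie h}]\subseteq\lie h$. It follows that
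\[
\Ad_\gamma X-X\in\lie h_\C
\]
for all $\gamma\in\ul H^0$. Now $\ul H$ and $\ul H^0$ have the same open orbit in $\ul G/\ul Q$, so $\ul H=\ul H^0(\ul H\cap\ul L)$. The displayed relation therefore holds for all $\gamma\in\ul H$. For $\gamma\in H$ it gives $\gamma\exp(sX)\gamma^{-1}\in\exp(sX)H^0$. So $\exp(sX)$ normalizes $H$, and by (i) it lies in $H$.
\end{proof}

\subsection{Extension of a principal bundle}
Assume (i)--(iii). Let $\wh\Osh$ be the Oshima space of $\wh H$ for the standard fan. The space $E=G/H^0$ is a $G$-equivariant principal $D$-bundle over the interior of $\wh\Osh$, and we shall extend it to the boundary.

Let $F'$ be the part of $E$ over $\wh F$. By Lemma~\ref{lem-edge}, the part of $E$ over $\wh\Omega$ is $U\times F'\times T$, with $Q$ acting by \eqref{eq-action}. Choose a section $t\mapsto a_t$ of $A_Q\to T$ with values in an algebraic subtorus. Near a point of $\wh W$, a \emph{standard section} of $E$ will mean a section, defined over the interior, of the form
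\[
\sigma(u,f,t)=u\,a_t\,m(f)\,e_0 .
\]
Here $e_0\in F'$ lies over a point $y\in\wh F$, and $m(f)\in M$ is a smooth function with $m(f)y=f$. For $\xi\in\lie g$, define $\omega(\xi,x)\in\lie d$ by
\[
\xi\cdot\sigma(x)=d\sigma(\xi\cdot x)+\sigma(x)\cdot\omega(\xi,x).
\]

\begin{lemma}\label{lem-omega}
After replacing the coordinates $t_j$ by suitable $n$-th roots, each function $\omega$ extends smoothly to the boundary.
\end{lemma}

\begin{proof}
For $\xi\in\lie q$ this follows from \eqref{eq-action}. Since $\lie g=\lie q+\wh{\lie h}_x$, it remains to consider smooth sections of the bundle $\wh{\lie h}_x$. For $e=gH^0$ over an interior point $x$, define
\[
\psi_e\colon\wh{\lie h}_x\longrightarrow\lie d,\qquad\psi_e(\xi)=\Ad_g^{-1}\xi\bmod\lie h .
\]
Then $\omega(\cdot,x)=\psi_{\sigma(x)}$ on $\wh{\lie h}_x$. By equivariance under $U$ and $M$, it is enough to treat the points $x=(e,y,t)$, where $\sigma(x)=a_te_0$.

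Let $\wh{\lie l}=\wh{\lie h}_y\cap\lie l$, and choose a linear complement $\lie l'$ of $\wh{\lie l}$ in $\lie l$. Let $\overline{\lie u}=\theta\lie u$. For $X\in\overline{\lie u}$ of $\lie a_Q$-weight $-\alpha$, let $\zeta_X(t)$ be the unique element of $\wh{\lie h}_x$ in $X+\lie l'+\lie u$. By \eqref{eq-stabilizers} it is smooth on $[0,\infty)^\Sigma$, and these sections span $\wh{\lie h}_x$ together with $\wh{\lie l}$. On $\wh{\lie l}$ the map $\psi_{a_te_0}$ is independent of $t$, and it is onto $\lie d$. By uniqueness $\zeta_X(t)=a_t^\alpha\Ad_{a_t}\zeta_X(1)$, so that
\[
\psi_{a_te_0}(\zeta_X(t))=a_t^\alpha\,\psi_{e_0}(\zeta_X(1)).
\]
The factor $a_t^\alpha$ is a monomial in the $t_j$ with rational exponents. So it suffices to show that the left-hand side is bounded for $t\in(0,1]^\Sigma$. The exponents are then nonnegative whenever the expression is nonzero.

Every irreducible representation of $\ul H^0$ is a subquotient of a representation of $\ul G$. So in any fixed representation of $\ul H^0$, the eigenvalues of $\Ad_g^{-1}\xi$ are $O(\|\xi\|)$, uniformly in $g$. We apply this twice. First, the central component of $\wh{\lie h}\to\lie d$ vanishes on commutators and, by (ii), on the unipotent radical. Its coordinates are therefore linear combinations of differentials of characters. So the central component of $\psi_e(\xi)$ is $O(\|\xi\|)$. Second, the representation on $\lie d_\C$ shows, after polarization, that the Killing form of $\lie d$ satisfies
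\[
B\bigl(\psi_e(\xi),\psi_e(\eta)\bigr)=O(\|\xi\|\,\|\eta\|).
\]
Taking $e=a_te_0$ and letting $\eta$ run over a basis of $\wh{\lie l}$, we bound the semisimple component too.
\end{proof}

The kernels of the surjections $\omega(\cdot,x)\colon\wh{\lie h}_x\to\lie d$ form a smooth vector bundle $\lie j_x$ over $\wh W$. In the interior its fibers are the conjugates of $\lie h$. By continuity, $\lie j_{gx}=\Ad_g\lie j_x$ whenever $x$ and $gx$ lie in $\wh W$. Let $\lie g_x$ be the isotropy algebra at $x\in\wh W$, and put
\[
\lie b=\lie a_Q+\lie u,\qquad\lie k_x=\lie j_x+(\lie g_x\cap\lie b).
\]

\begin{lemma}\label{lem-residue}
The map $\omega(\cdot,x)$ vanishes on $\lie k_x$. If $x$ and $gx$ lie in $\wh W$, then $\lie k_{gx}=\Ad_g\lie k_x$.
\end{lemma}

\begin{proof}
Let $x=(u,f,t)$. By \eqref{eq-action}, $\omega(\cdot,x)$ vanishes on $\Ad_u\lie a_Q$, and this space contains $\lie g_x\cap\lie b$. This proves the first assertion.

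We have $\wh{\lie h}_x=\lie j_x+(\wh{\lie h}_x\cap\lie q)$. The first summand is an ideal of $\lie g_x$, and the second commutes with $\lie g_x\cap\lie b$, by \eqref{eq-stabilizers}. So the connected complex group $R$ with Lie algebra $\wh{\lie h}_{x,\C}$ normalizes the complexifications of $\lie g_x$, $\lie j_x$ and $\lie k_x$.

The conjugates of $\lie q_\C$ that are transverse to $\wh{\lie h}_{x,\C}$ form a Zariski-open, and hence connected, subset of $\ul G/\ul Q$. All the $R$-orbits in this subset are open, so there is only one. If $gx\in\wh W$, it follows that $\Ad_g^{-1}\lie b_\C=\Ad_r\lie b_\C$ for some $r\in R$. Therefore
\[
\Ad_g^{-1}\lie k_{gx,\C}=\lie j_{x,\C}+(\lie g_{x,\C}\cap\Ad_r\lie b_\C)=\Ad_r\lie k_{x,\C}=\lie k_{x,\C}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-oshima-closed}]
Let $\sigma$ and $\sigma'$ be standard sections near points $x_0$ and $g_0x_0$ of $\wh W$. For $g$ near $g_0$, and for interior points $x$ near $x_0$, define $\varphi(g,x)\in D$ by
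\[
g\,\sigma(x)=\sigma'(gx)\,\varphi(g,x).
\]
We claim that $\varphi$ extends smoothly to the boundary. Differentiation in $x$ gives
\[
d\varphi(\xi\cdot x)=\omega'(\Ad_g\xi,gx)\,\varphi-\varphi\,\omega(\xi,x).
\]
By $b$-transitivity, each coordinate vector field along $U\times\wh F$ has the form $\xi(x)\cdot x$, with $\xi(x)$ smooth. The field $t_j\partial/\partial t_j$ has this form with $\xi(x)\in\Ad_u\lie a_Q$. Where $t_j=0$, this element lies in $\lie k_x$, and so both coefficients in the equation vanish there, by Lemma~\ref{lem-residue}. They are therefore divisible by $t_j$.

So every partial derivative of $\varphi$ in $x$ satisfies an equation $\partial\varphi=\beta'\varphi-\varphi\beta$, in which the $\lie d$-valued functions $\beta$ and $\beta'$ of $(g,x)$ are smooth up to the boundary. Integrating along line segments from a fixed interior point proves the claim.

It follows that the $G$-translates of the standard sections trivialize a smooth principal $D$-bundle $\overline E$ over $\wh\Osh$ that extends $E$, and that $G$ acts smoothly on $\overline E$. Over $\wh W$ this bundle is $U\times F'\times[0,\infty)^\Sigma$. Let $\Osh$ be the quotient of $\overline E$ by the discrete group $H/H^0$. It is a bundle over $\wh\Osh$ with compact fiber $\wh H/H$, and its interior is $Z$. The part over $\wh W$ is $W$.

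By Lemma~\ref{lem-transverse} the $M_Q$-orbits in the compact manifold $F$ are open, and they correspond to the open $Q$-orbits in $Z$. So $Q$ is $b$-transitive on $W$, and the remaining assertions follow.
\end{proof}

\section{Identification of the Satake groupoid with a $b$-groupoid}\label{sec-identification}

\subsection{The map from the Oshima space to the Satake compactification}
Assume (i)--(iii), let $\Osh$ be as in Theorem~\ref{thm-oshima-closed}, and let $\Phi\colon\Osh\to\Sat_H$ be as in Proposition~\ref{prop-soft}.

\begin{theorem}\label{thm-fibers}
The function $x\mapsto J(x)$ is constant on each fiber of $\Phi$. The fiber over $S$ is a finite union of compact orbits $N_G(S)/G_x$. The map $\Phi$ is injective if and only if condition \textup{(iv)} holds.
\end{theorem}

The proof uses two lemmas. Write $B=A_QU$ and $\overline U=\theta(U)$.

\begin{lemma}\label{lem-bounded}
If $b\in B$ and $x\in W$, and if $\{b^nx:n\in\Z\}$ is relatively compact in $W$, then $bx=x$.
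\end{lemma}

\begin{proof}
The group $B$ fixes the coordinate in $F$. The $t_j$ and the exponential coordinates on $U$ lie in finite-dimensional $B$-stable spaces of functions, on which $b$ has positive real eigenvalues. So each coordinate of $b^nx$ is a sum of terms $p(n)c^n$, with $p$ a polynomial and $c>0$. Such a sum is bounded on $\Z$ only if it is constant.
\end{proof}

\begin{lemma}\label{lem-corner}
If $x=(e,f,0)$, then $H_x=\Lambda_fA_H\overline U$.
\end{lemma}

\begin{proof}
The point $x$ is fixed by $A_Q$, so $\lie h_x$ is a sum of $\lie a_Q$-weight spaces. As $\lie h_x+\lie q=\lie g$, we get $\lie h_x=(\lie h_x\cap\lie l)\oplus\overline{\lie u}$. The first summand is an ideal of the $\theta$-stable algebra $\wh{\lie h}_f\cap\lie l$. So $\overline{\lie u}$ is the largest ideal of $\lie h_x$ that consists of nilpotent elements. Hence $H_x$ normalizes $\overline{\lie u}$, and $\overline U\subseteq H_x\subseteq L\overline U$. Now apply \eqref{eq-stabilizers}.
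\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fibers}]
Let $S\in\Sat_H$. After conjugating $S$, we may assume that its fiber meets $W$, so that $\lie s+\lie q=\lie g$. For any $y$ in the fiber, $Qy$ is then open in $Gy$. Since $W$ is $Q$-stable and meets $Gy$ in a dense set, $y\in W$. So the whole fiber is a compact subset of $W$.

The fiber is stable under $B\cap N_G(S)$, and by Lemma~\ref{lem-bounded} this group fixes it pointwise. On the other hand $B_x\subseteq N_G(S)$ for every $x$ in the fiber. Hence
\begin{equation}\label{eq-B}
B_x=B\cap N_G(S)\qquad\text{for all }x\in\Phi^{-1}(S).
\end{equation}
If $x=(u,f,t)$, then the image of $B_x$ in $A_Q$ is $A_t$. This group determines the set $J(x)=\{j:t_j=0\}$, because the $t_j$ are independent characters. So $J(x)$ is constant on the fiber.

There are finitely many $G$-orbits, and each is closed in its stratum. Each therefore meets the fiber in a compact set, which is empty or a single $N_G(S)$-orbit. This proves the second assertion.

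Condition (iv) says exactly that $f\mapsto\Lambda_f$ is injective on $F$. By Lemma~\ref{lem-corner} it holds if $\Phi$ is injective. Conversely, assume (iv), and let $x=(u,f,t)$ and $y=(u',f',t')$ lie over $S$. By \eqref{eq-stabilizers}, both $\Lambda_f$ and $\Lambda_{f'}$ are the image of $S\cap Q$ in $M_Q$. So $f=f'$. Since also $J(x)=J(y)$, there is some $b\in B$ with $y=bx$. Then $b$ normalizes $S$, and \eqref{eq-B} gives $y=x$.
\end{proof}

\subsection{Compact orbits in the Satake compactification}
We turn to the necessity of (i)--(iii). The key step is the following.

\begin{proposition}\label{prop-compact-orbit}
Let $H$ be any closed subgroup of $G$, and let $S\in\Sat_H$ have the same dimension as $H$. Suppose that $S$ is normal in a closed cocompact subgroup $R\subseteq G$, and that $R/S\cong\R^k$. Then $\wh H$ is real spherical. Moreover, if $Q$ is its adapted parabolic subgroup, then
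\begin{enumerate}[\rm (a)]
\item $\lie s+\Ad_g\lie q=\lie g$ for some $g\in G$, and
\item there is a point $z\in G/H$ such that $Qz$ is open and the closure of $Q_zA_QU$ is cocompact in $Q$.
\end{enumerate}
\end{proposition}

We shall use two theorems of Borel and Tits. First, a cocompact algebraic subgroup of a real algebraic group contains a maximal connected split solvable subgroup \cite[Prop.\,9.3]{BT65}. Second, an algebraic subgroup of a reductive group with nontrivial unipotent radical lies in a proper parabolic subgroup defined over $\R$ \cite[Sec.\,3]{BT71}.

Let $Q'=M'A'U'$ be a parabolic subgroup, with Langlands decomposition as shown, and let $L'=M'A'$. Call a subgroup of $Q'$ \emph{large} if its image in $M'$ has cocompact closure and lies in no proper parabolic subgroup of $M'$.

\begin{lemma}\label{lem-large}
The image in $L'$ of the Zariski closure of a large subgroup contains $L'_n$.
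\end{lemma}

\begin{proof}
Multiply the image by $A'$. The resulting algebraic group is reductive and cocompact in $L'$, and it contains a maximal connected split solvable subgroup. The weights of a split torus in a reductive Lie algebra are symmetric about the origin, with multiplicities. So the Lie algebra of our group contains all the restricted root spaces of $\lie l'$, and hence it contains $\lie l'_n$. Now pass to commutators.
\end{proof}

The unimodularity argument in the next proof is familiar from the study of cocompact subgroups; compare \cite{Witte}.

\begin{proof}[Proof of Proposition~\ref{prop-compact-orbit}]
Choose a parabolic subgroup that is minimal among those containing $R$. After conjugating $R$ and $S$, we may assume that it is $L'\overline U{}'$, opposite to some $Q'=L'U'\supseteq P$. Then $R$ is large in $L'\overline U{}'$, and its Zariski closure $\wh R$ contains $A'\overline U{}'$.

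The group $\wh R/R^0$ has the cocompact lattice $R/R^0$, so it is unimodular. Take $X\in\lie a'$ that is positive on the roots in $\lie u'$. Its eigenvalues on $\wh{\lie r}/\lie r$ are nonpositive and have sum zero, so $\overline{\lie u}{}'\subseteq\lie r$. The group $R$ acts trivially on $\lie r/\lie s$, and hence so does $\wh R$. Therefore $\overline{\lie u}{}'=[X,\overline{\lie u}{}']\subseteq\lie s$. Thus
\begin{equation}\label{eq-S}
S=(S\cap L')\,\overline U{}'\qquad\text{and}\qquad\lie s+\lie q'=\lie g .
\end{equation}

Write $\lie m'=\lie l'_n\oplus\lie c$, where $\lie c$ is the Lie algebra of a compact connected normal subgroup $C$ of $M'$. By Lemma~\ref{lem-large}, the images of $\lie r$ and $\lie s$ in $\lie m'$ are stable under $L'_n$, which acts trivially on their quotient. So they have the same projection to $\lie l'_n$. Since $R=R^0S$, the groups $R$ and $S$ have the same image in $M'/C$. It follows that $S\cap L'$ is large in $Q'$.

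Now let $H_n\to S$ be a sequence of conjugates of $H$. By \eqref{eq-lie-limit} and \eqref{eq-S}, we have $\lie h_n\to\lie s$, and $\lie h_n+\lie q'=\lie g$ for large $n$. Let $\gamma\in S\cap L'$ be the limit of $\gamma_n\in H_n$. By the inverse function theorem with parameters, $\gamma_n=q_n\exp Y_n$ with $q_n\in Q'$, $Y_n\in\lie h_n$ and $Y_n\to0$. So $\gamma$ is a limit of elements of $H_n\cap Q'$.

We claim that $H_n\cap Q'$ is large for large $n$. The proper parabolic subgroups of $M'$ form finitely many compact conjugacy classes. So if infinitely many of the images lay in proper parabolic subgroups, then so would the image of $S\cap L'$. As for cocompactness, let $V$ be a compact symmetric generating set of $M'$. Let $O$ be a relatively compact open set whose translates under $S\cap L'$ cover $M'$. Finitely many translates $\gamma^iO$ cover $\overline OV$, and this remains so when the $\gamma^i$ are perturbed slightly. The translates of $O$ under the group generated by the perturbed elements then cover $\overline OV^m$ for every $m$. This proves the claim.

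Replace $H$ by such an $H_n$. By Lemma~\ref{lem-large}, the image of $\wh{\lie h}\cap\lie q'$ in $\lie l'$ contains $\lie l'_n$. The same holds at every point of the open $\ul Q'$-orbit in $\ul G/\ul H$. Since $\lie q'=\lie p+\lie l'_n$, all the $\ul P$-orbits in this orbit are open, so there is only one. Hence $\wh H$ is real spherical and $Q'\subseteq Q$. Together with \eqref{eq-S}, this proves (a).

The base point $z$ has an open $Q$-orbit. After moving it by an element of $U\subseteq Q'$, we may assume that $z\in Y$, so that $\lie l_n\subseteq\wh{\lie h}$ and $\lie h\cap\lie q\subseteq\lie l$. Then $\lie h\cap\lie l$ is normalized by $\lie l_n$, and $\lie l=(\lie h\cap\lie l)+(\lie q'\cap\lie l)$. So $H$ contains every simple factor of $L_n$ that does not lie in $Q'$. Consequently $A'U'\subseteq Q_zA_QU$. The group $Q_zA_QU$ therefore contains $(H\cap Q')A'U'$, whose closure is cocompact in $Q'$, and hence in $Q$. This proves (b).
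\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem A]
If (i)--(iv) hold, then the conclusion follows from Theorem~\ref{thm-oshima-closed}, Theorem~\ref{thm-fibers} and Proposition~\ref{prop-soft}.

Conversely, suppose that $\Gpd_H$ is isomorphic to a $b$-groupoid. We identify $\Sat_H$ with the underlying manifold with corners. The conjugacy class of $H$ is a dense orbit, so it is the interior. The isotropy groups there are trivial, which gives (i). All the source fibers have the same dimension, so $\dim S=\dim H$ for every $S\in\Sat_H$. Each isotropy group $N_G(S)/S$ is a vector group.

Every orbit closure contains a compact orbit: take a point in it with $J(x)$ maximal. If $S$ has a compact orbit, then Proposition~\ref{prop-compact-orbit} applies with $R=N_G(S)$. So $\wh H$ is real spherical and (iii) holds. Moreover, by \eqref{eq-lie-limit}, the Lie algebra of \emph{every} member of $\Sat_H$ is transverse to some conjugate of $\lie q$.

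\smallskip
\emph{The unipotent radical.} Let $X$ lie in the Lie algebra of the unipotent radical of $\wh H$. Its image in $\lie d$ is central, since $\lie d$ is reductive by Lemma~\ref{lem-transverse}. As $X$ is nilpotent, there are $g_n\in G$ with $\Ad_{g_n}X\to0$. After passing to a subsequence and multiplying on the left by a fixed element, we may assume that $\Ad_{g_n}\lie h$ converges to a subspace transverse to $\lie q$. Then
\[
\Ad_{g_n}X\equiv\eta_n\pmod{\Ad_{g_n}\lie h},\qquad\text{with }\eta_n\in\lie q\text{ and }\eta_n\to0 .
\]
The points $g_n\wh H$ lie in $\wh\Omega$. Along a subsequence we may therefore write $g_n=b_nm_ng_0\gamma_n$, with $b_n\in A_QU$, $m_n\in M$ and $\gamma_n\in\wh H$, and with $y=g_0\wh H\in\wh F$ fixed. The element $\xi_n=\Ad_{b_nm_n}^{-1}\eta_n$ lies in $\wh{\lie h}_y\cap\lie q\subseteq\lie l$. Since $b_n$ acts trivially on $\lie q/\lie u$ and $M$ is compact, $\xi_n\to0$. But $\Ad_{\gamma_n}X\equiv\Ad_{g_0}^{-1}\xi_n$ modulo $\lie h$, and $\wh H$ acts on the center of $\lie d$ through a finite group. Hence $X\in\lie h$.

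\smallskip
\emph{Cocompactness.} Lemma~\ref{lem-edge} now applies. Take $z$ as in Proposition~\ref{prop-compact-orbit}(b), and move it into $Y$ by an element of $U$. By \eqref{eq-stabilizers} for $\wh H$, we have
\[
A_H\subseteq L\cap H_z=Q_z\subseteq L\cap\wh H_z\subseteq M_Q\times A_H .
\]
So $L\cap H_z$ is the product of $A_H$ with a closed cocompact subgroup of $M_Q$, and it is cocompact in $L\cap\wh H_z$. By Lemma~\ref{lem-transverse}, the subgroup $(L\cap\wh H_z)H_z^0$ of $\wh H_z$ is open, and hence of finite index. So $H_z$ is cocompact in $\wh H_z$. This completes the proof of (ii).

\smallskip
\emph{Condition} (iv). We may now form $\Osh$ and $\Phi$. For $x\in\Osh$, the vector group $G_x/H_x$ is closed and cocompact in the vector group $N_G(H_x)/H_x$, by Theorem~\ref{thm-fibers}. The two are therefore equal, and the fibers of $\Phi$ are finite. By the same theorem, the preimage of the conjugacy class of $H$ is $Z$. Since $\Phi$ is closed, and since (i) holds, $\Phi$ maps $Z$ homeomorphically onto the interior of $\Sat_H$.

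Let $\Phi^{-1}(S)=\{x_1,\dots,x_m\}$, and choose disjoint open neighborhoods $V_i$ of the $x_i$. Because $\Sat_H$ is a manifold with corners, $S$ has an open neighborhood $V$ that meets the interior in a connected set and satisfies $\Phi^{-1}(V)\subseteq\bigcup V_i$. Then $\Phi^{-1}(V)\cap Z$ is connected, and it meets every $V_i$. So $m=1$. Thus $\Phi$ is injective, and (iv) follows from Theorem~\ref{thm-fibers}.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $H$ is real spherical, then Theorem~\ref{thm-oshima-algebraic} and Proposition~\ref{prop-soft} give the assertions in (a). Conversely, given $\Osh$, choose $x$ in a compact orbit, and apply Proposition~\ref{prop-compact-orbit} with $S=H_x$ and $R=G_x$.

For an algebraic subgroup, conditions (ii) and (iii) together say just that it is real spherical. In that case $L_n$ acts trivially on $F$, so $\Lambda_f=L_nM_f$, where $M_f=\Lambda_f\cap M=M\cap P_fN$. Hence $f\mapsto\Lambda_f$ is injective if and only if $f\mapsto M_f$ is. The $M$-orbits in $F$ correspond to the open $P$-orbits in $Z$, and (b) follows.
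\end{proof}

\section{Examples}\label{sec-examples}

\subsection{Applications of the criterion}
For $G=SO_0(n,1)$ we have $G/P=S^{n-1}$ and $M=SO(n-1)$. The groups $M_i$ are the images in $M$ of the stabilizers in $H$ of points in the open orbits on the sphere.

\begin{example}
Let $H\subseteq SO_0(n,1)$ be the stabilizer of a totally geodesic subspace of dimension $q$ in hyperbolic $n$-space, where $n\ge2$ and $0\le q<n$. It is self-normalizing and has one open orbit on the sphere, with
\[
M_1=S\bigl(O(n-q-1)\times O(q)\bigr).
\]
This group is self-normalizing in $SO(n-1)$ unless its two blocks have the same size. So $\Gpd_H$ is a $b$-groupoid if and only if $n\ne2q+1$.
\end{example}

\begin{example}
Let $H=\operatorname{Spin}(9)\subseteq SO(16)\subseteq SO_0(16,1)$. This group is transitive on $S^{15}$, and $M_1=\operatorname{Spin}(7)$ acts on $\R^{15}=\R^7\oplus\R^8$. Neither spin group has outer automorphisms, and each contains its centralizer in the ambient special orthogonal group. The normalizer of $H$ lies in $SO(16)$, because $H$ has a unique fixed point in hyperbolic space. So $\Gpd_H$ is a $b$-groupoid. The complexification of $H$ is not spherical, since it has dimension $36$ and the flag variety of $SO(17,\C)$ has dimension $64$.
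\end{example}

\begin{example}
Let $G=Sp(V_1\oplus V_2)$, where $\dim V_1=2$ and $\dim V_2=2n-2\ge4$. Let $\Delta\subseteq SL(2,\R)=Sp(V_1)$ be the preimage of the fundamental group of a closed oriented hyperbolic surface with no nontrivial isometries. Then $\Delta$ is self-normalizing in $SL^\pm(2,\R)$, and $H=\Delta\times Sp(V_2)$ is self-normalizing in $G$. Its Zariski closure is $Sp(V_1)\times Sp(V_2)$.

Let $Q$ be the stabilizer of an isotropic plane, so that $M_Q=SL^\pm(2,\R)\times Sp(2n-4,\R)$. The isotropic planes that project onto $V_1$ form a single open dense $H$-orbit, by Witt's theorem. The associated subgroups of $M_Q$ for $H$ and $\wh H$ are
\[
\Delta\times Sp(2n-4,\R)\qquad\text{and}\qquad SL(2,\R)\times Sp(2n-4,\R).
\]
The second contains $L_n$, so the maximal parabolic subgroup $Q$ is the adapted one, as in the proof of Proposition~\ref{prop-compact-orbit}. The first is self-normalizing and the second is not. So $\Gpd_H$ is a $b$-groupoid, although $\Gpd_{\wh H}$ is not.
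\end{example}

\subsection{A singular Satake compactification}
When (iv) fails, the space $\Sat_H$ need not be a manifold in any sense.

\begin{proposition}
There is a self-normalizing algebraic real spherical subgroup $H$ of $SO_0(7,1)$ such that $\Sat_H$ is locally homeomorphic, at some of its points, to the product of a vector space with the open cone on a finite union of $2$-tori. In particular, $\Sat_H$ is not a topological manifold, with or without boundary.
\end{proposition}

\begin{proof}
Write $S^6=(\R^3\oplus\R^3)\cup\{\infty\}$, and let $H$ be the group of the transformations
\[
(v,w)\longmapsto(akv+b,\,akw)\qquad(a>0,\ k\in O(3),\ b\in\R^3).
\]
An element that normalizes $H$ fixes $\infty$ and preserves the orbit $\{w=0\}$. So it is a similarity whose rotational part $(k_1,k_2)$ lies in $S(O(3)\times O(3))$ and normalizes the diagonal. Then $k_2=\pm k_1$, and the determinant excludes the minus sign. Thus $H$ is self-normalizing.

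The only open orbit is $\{w\ne0\}$. Its stabilizer is $M_1=O(2)$, acting on $\R^6$ as two copies of $\R\oplus\R^2$. The identity component of $N_M(M_1)$ is generated by $M_1^0$ and the connected centralizer $SO(2)\times SO(2)$, which meets $M_1$ in a finite group. So the compact group $C=N_M(M_1)/M_1$ is a finite union of $2$-tori.

Here $Q=P$ and $A_H$ is trivial, so $\Osh$ is a manifold with boundary. By Lemma~\ref{lem-corner}, its boundary is the single orbit $G/M_1A\overline N=K/M_1$. The restriction of $\Phi$ to the boundary is the bundle $K/M_1\to K/N_M(M_1)$, with fiber $C$. By Theorem~\ref{thm-fibers}, $\Phi$ makes no other identifications. Using a collar, we see that near the image of the boundary $\Sat_H$ is the mapping cylinder of this bundle. Locally it is $\R^d\times\operatorname{cone}(C)$. The local homology group in degree $d+2$ at a vertex is $H_1(C)$, which has rank at least two.
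\end{proof}

\end{document}
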